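\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{clm}{Claim}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ot}{\Omega_T}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tm}{\tilde m}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esup}{ess\,sup}

\begin{document}
\title[Partial regularity in all dimensions]{Partial regularity for the biological network system in all space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the elliptic-parabolic system of Hu and Cai for biological transport networks. Liu and Xu proved, for space dimension $N\le 3$, that the singular set of a weak solution has parabolic Hausdorff dimension at most $N$. We remove the restriction on $N$ and show that the $N$-dimensional parabolic measure of the singular set is zero. We also show that, at every time, the singular points form a set of vanishing $(N-2)$-dimensional Hausdorff measure. Both statements hold for all weak solutions, and both remain true when the measure is strengthened by a power of the logarithm. The main tool is an $L\log L$ estimate for the energy density of the pressure, obtained by Lipschitz truncation along the flow of the mollified conductance vector.
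\end{abstract}
\maketitle

\section{Introduction}
Fix a bounded domain $\Omega\subset\R^N$, $N\ge2$, and a number $T>0$, and write $\ot=\Omega\times(0,T)$. This paper concerns the problem
\begin{align}
-\dv[(I+m\otimes m)\nabla p]&=S(x)&&\text{in }\ot,\label{e1}\\
\partial_tm-D^2\Delta m+|m|^{2(\gamma-1)}m&=E^2(m\cdot\nabla p)\nabla p&&\text{in }\ot,\label{e2}\\
p=0,\quad m&=0&&\text{on }\partial\Omega\times(0,T),\label{e3}\\
m(\cdot,0)&=m_0&&\text{in }\Omega,\label{e4}
\end{align}
under the following assumptions:
\begin{enumerate}
\item[(H1)] $S\in L^q(\Omega)$ for some $q>\frac N2$;
\item[(H2)] $D,E>0$ and $\gamma>\frac12$;
\item[(H3)] $m_0\in(W^{1,2}_0(\Omega)\cap L^{2\gamma}(\Omega))^N$.
\end{enumerate}
The model goes back to Hu and Cai \cite{HC}. The scalar $p$ is the pressure in a transport network, and the vector $m$ is the conductance of the network.

\medskip\noindent{\bf Definition.} We call $(m,p)$ a weak solution of \eqref{e1}--\eqref{e4} when:
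\begin{enumerate}
\item[(D1)] $m\in L^\infty(0,T;(W^{1,2}_0(\Omega)\cap L^{2\gamma}(\Omega))^N)$, $\partial_tm\in L^2(\ot)^N$, $p\in L^\infty(0,T;W^{1,2}_0(\Omega))$, and $m\cdot\nabla p\in L^\infty(0,T;L^2(\Omega))$;
\item[(D2)] $m$, as an element of $C([0,T];L^2(\Omega)^N)$, satisfies \eqref{e4};
\item[(D3)] \eqref{e1} and \eqref{e2} hold as identities between distributions.
\end{enumerate}
\medskip

For $S\in L^2(\Omega)$, such solutions were constructed by Haskovec, Markowich and Perthame \cite{HMP}; see \cite{HMPS} for $\gamma<1$. A point of $\ot$ is \emph{regular} if $m$ is H\"older continuous in some neighborhood of it. The other points form the \emph{singular set} $\Sigma$, which is relatively closed in $\ot$. We put $\Sigma_\tau=\{x:(x,\tau)\in\Sigma\}$.

Liu and Xu \cite{LX} proved that $\mathcal P^{N+\ve}(\Sigma)=0$ for each $\ve>0$, provided that $N\le3$. Here $\mathcal P^s$ is the parabolic Hausdorff measure. Xu later gave another regularity criterion for $N\le3$ in \cite{X2}, and showed in \cite{X1,X4} that $\Sigma$ is empty when $N=2$. For $N\ge3$, strong solutions are known to exist for a short time \cite{X2,X3}. To our knowledge, the estimate of \cite{LX} has remained the best one for $N=3$, and no estimate for $\Sigma$ has been available for $N\ge4$. Our main result is the following.

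\begin{thm}\label{main}
For each $N\ge3$ there is a number $\sigma=\sigma(N)>0$ with the following property. If \textup{(H1)--(H3)} hold and $(m,p)$ is any weak solution of \eqref{e1}--\eqref{e4}, then
\begin{equation}\label{concl}
\mathcal P^{N,\sigma}(\Sigma)=0\qquad\text{and}\qquad\mathcal H^{N-2,\sigma}(\Sigma_\tau)=0\quad\text{for every }\tau\in(0,T).
\end{equation}
In particular, $\mathcal P^N(\Sigma)=0$ and $\mathcal H^{N-2}(\Sigma_\tau)=0$ for every $\tau\in(0,T)$. If $N=2$, then $\Sigma$ is empty.
\end{thm}

The measures are defined as follows. For $z=(y,\tau)$ let $Q_r(z)=B_r(y)\times(\tau-r^2,\tau+r^2)$, and set
$$\mathcal P^{s,\sigma}(X)=\lim_{\delta\to0}\inf\Big\{\sum_jr_j^s|\ln r_j|^\sigma:\ X\subset\bigcup_jQ_{r_j}(z_j),\ r_j<\delta\Big\}.$$
For subsets of $\R^N$, the measure $\mathcal H^{s,\sigma}$ is defined in the same way with balls. The case $\sigma=0$ gives $\mathcal P^s$ and, up to a constant factor, $\mathcal H^s$.

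For $N=3$ the theorem excludes a curve of singular points, even at a single instant. For example, an axially symmetric solution is regular away from the axis. The statement for $N=2$ is Xu's theorem \cite{X4}, which here comes out of the same proof. A logarithmic refinement of a similar kind was obtained for the Navier--Stokes equations by Choe and Lewis \cite{CL}.

We will measure $\Sigma$ by means of Frostman's lemma.

\begin{lem}\label{frost}
Let $s>0$ and $\sigma\ge0$. If $X$ is compact and $\mathcal P^{s,\sigma}(X)>0$, then $X$ carries a nonzero finite Borel measure $\mu$ such that $\mu(Q_r(z))\le r^s|\ln r|^\sigma$ for all $z$ and all $r\le\frac12$. The same is true for $\mathcal H^{s,\sigma}$ and balls.
\end{lem}

See \cite[Chapter 8]{M}. The proof by dyadic cubes applies without change to these gauge functions and to parabolic dyadic boxes.

Throughout the paper $(m,p)$ is a weak solution and (H1)--(H3) are in force. The letter $c$ denotes positive constants that may depend on the data and on the norms in (D1). We write
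$$Y\varphi=(\nabla\varphi,\,m\cdot\nabla\varphi),\qquad u=m\cdot\nabla p,\qquad w=|Yp|=(|\nabla p|^2+u^2)^{\frac12}.$$

The growth of $|m|^2$ near a point is governed by the heat potential of $u^2$. By (D1), $w^2\in L^\infty(0,T;L^1(\Omega))$, and this makes the potential finite only outside a set of zero capacity. Such a set may have positive $\mathcal P^N$ measure. Our key observation is that $w^2$ is better than integrable, although the coefficients of \eqref{e1} are unbounded.

\begin{prop}\label{p1}
Let $\Omega'\Subset\Omega$ be open and $0<\tau_0<\frac T2$. Set
$$G_j(t)=\int_{\Omega'\cap\{w(\cdot,t)>2^{j/4}\}}w^2\,dx.$$
Then there is a constant $c$ such that
\begin{equation}\label{tail}
\sum_{j=1}^\infty\ \esup_{t\in(0,T),\ |t-\tau|<4^{-j}}G_j(t)\le c\qquad\text{for every }\tau\in[\tau_0,T-\tau_0].
\end{equation}
\end{prop}

In particular, $\sum_jG_j(\tau)\le c$ for a.e.\ $\tau\in[\tau_0,T-\tau_0]$. This says that $w^2\ln(2+w)$ is bounded in $L^1(\Omega')$ for those times.

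The proof tests \eqref{e1} with a Lipschitz truncation of $p$, in the spirit of Acerbi and Fusco \cite{AF} and Lewis \cite{L}. A Euclidean truncation would leave an error involving $|m|^2$. We truncate instead in a metric in which one travels along the flow of a mollification of $m$ in unit time. The error then involves only the oscillation of $m$, and this is square summable over the scales. Cylinders that follow a mollified flow were used in fluid mechanics by Vasseur \cite{V} and Yang \cite{Y}. Unlike theirs, our flow does not preserve volume.

Next we introduce the scaled quantities
$$m_{z,r}=\fint_{Q_r(z)}m,\qquad H_r(z)=\fint_{Q_r(z)}|m-m_{z,r}|^2,\qquad\cE_r(z)=\frac1{r^N}\int_{Q_r(z)}w^2.$$
The second ingredient is a regularity criterion that holds in every dimension and whose threshold is a power of the size of $m$.

\begin{prop}\label{p2}
There are positive numbers $k_0,k_1,\ve_0$, with $k_0$ depending only on $N$, such that the following holds. If $M\ge1$, $Q_r(z)\subset\ot$, and
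\begin{equation}\label{small}
|m_{z,r}|\le M,\qquad H_r(z)+\cE_r(z)\le\ve_0M^{-k_0},\qquad r\le\ve_0M^{-k_1},
\end{equation}
then $z$ is regular.
\end{prop}

As in \cite{LX}, we measure the oscillation of $p$ uniformly in time and compare $p$ with a solution of an equation with constant coefficients. The restriction $N\le3$ enters \cite{LX} through a higher integrability estimate for the blow-up sequence. We avoid that step by interpolating between a potential estimate for $L^1$ data and the global bound for $p$.

Because the threshold in \eqref{small} is polynomial in $M$, the potential of $w^2$ must diverge at a definite rate at each singular point.

\begin{prop}\label{p3}
Let $\sigma=\frac4{(N+4)(k_0+4)}$. If $z\in\ot$ and $\sum_{j\ge j_0}j^{-\sigma}\cE_{2^{-j}}(z)<\infty$ for some $j_0$, then $z$ is regular.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X\subset\Sigma$ be compact. Choose $\Omega'$, $\tau_0$ and $j_0\ge1$ so that $Q_{2^{-j_0}}(z)\subset\Omega'\times(\tau_0,T-\tau_0)$ for all $z\in X$. For $z\in X$ and $j\ge j_0$ we have
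\begin{equation}\label{split}
\cE_{2^{-j}}(z)\le c\,2^{-3j/2}+2^{jN}\int_{Q_{2^{-j}}(z)\cap\{w>2^{j/4}\}}w^2.
\end{equation}
Suppose that $\mathcal P^{N,\sigma}(X)>0$, and take $\mu$ from Lemma \ref{frost}. By \eqref{split} and Fubini's theorem,
$$\int\cE_{2^{-j}}\,d\mu\le c\,2^{-3j/2}+cj^\sigma\int_{\tau_0}^{T-\tau_0}G_j(t)\,dt.$$
Suppose instead that $X=X'\times\{\tau\}$ with $\mathcal H^{N-2,\sigma}(X')>0$. Take the corresponding measure $\mu$ on $X'$; if $N=2$, let $X'$ be a point and $\mu$ its Dirac mass. Then
$$\int\cE_{2^{-j}}(x,\tau)\,d\mu(x)\le c\,2^{-3j/2}+cj^\sigma\esup_{|t-\tau|<4^{-j}}G_j(t).$$
In both cases Proposition \ref{p1} shows that $\sum_jj^{-\sigma}\cE_{2^{-j}}$ is finite $\mu$-a.e. By Proposition \ref{p3}, $X$ contains a regular point, which is absurd. Since $\Sigma$ and $\Sigma_\tau$ are countable unions of compact sets, the theorem follows.
\end{proof}

We do not know whether $\Sigma$ is empty for $N\ge3$, or even whether its parabolic dimension is strictly less than $N$. The usual route to the latter is Gehring's lemma. It would require a Caccioppoli inequality for $m-a$ that is uniform in the constant vector $a$, whereas \eqref{cm} below loses a factor $1+|a|$.

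Section 2 contains the global estimates and ends with the proof of Proposition \ref{p1}. In Section 3 we derive local estimates and deduce Proposition \ref{p3} from Proposition \ref{p2}. The latter is proved in Section 4, using only Lemma \ref{test} and the estimates \eqref{cp}--\eqref{int}.

\section{Global estimates}
We first identify the admissible test functions for \eqref{e1}. Fix a radial mollifier $\eta\ge0$ supported in $B_1(0)$, and let $\eta_\rho(x)=\rho^{-N}\eta(x/\rho)$.

\begin{lem}\label{test}
For a.e.\ $t$, and for all $\varphi\in W^{1,2}_0(\Omega)\cap L^\infty(\Omega)$ with $m\cdot\nabla\varphi\in L^2(\Omega)$,
\begin{equation}\label{weak}
\int_\Omega Yp\cdot Y\varphi\,dx=\int_\Omega S\varphi\,dx.
\end{equation}
Moreover, $K:=\|p\|_{L^\infty(\ot)}<\infty$.
\end{lem}

\begin{proof}
Extend $m$ by zero, and suppose first that $\varphi$ has compact support. As in \cite{DL}, we write
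$$m\cdot\nabla(\varphi*\eta_\rho)(x)=\big[(m\cdot\nabla\varphi+\varphi\dv m)*\eta_\rho\big](x)+\int\varphi(y)(m(x)-m(y))\cdot\nabla\eta_\rho(x-y)\,dy.$$
The last term has $L^2$ norm at most $c\|\varphi\|_\infty\|\nabla m\|_2$. Thus $m\cdot\nabla(\varphi*\eta_\rho)$ is bounded in $L^2$. It tends to $m\cdot\nabla\varphi$ in $L^1$, hence weakly in $L^2$, and \eqref{weak} follows.

For general $\varphi$, take uniformly bounded $\varphi_i\in C_c^\infty(\Omega)$ that converge to $\varphi$ in $W^{1,2}$ and a.e. For $k\ge1$ let $\chi_k=\min\{1,(2-|m|/k)^+\}$. Then $\chi_k=0$ where $|m|\ge2k$, and $|Y\chi_k|\le c|\nabla m|1_{\{|m|>k\}}$. Use $\varphi_i\chi_k$ in \eqref{weak}, let $i\to\infty$, and then let $k\to\infty$.

Finally, take $\varphi=\min\{(\pm p-k)^+,l\}$ with $k\ge0$ and let $l\to\infty$. This gives $\int|\nabla(\pm p-k)^+|^2\le\int|S|(\pm p-k)^+$. By (H1) and De Giorgi's iteration, $|p|\le c\|S\|_q$; see \cite[Proposition 2.1]{LX}.
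\end{proof}

Now we construct the truncation. In the next lemma integrals are over $\R^N$, and $\cM$ is the centered Hardy--Littlewood maximal operator.

\begin{lem}\label{lip}
Let $\tm\in W^{1,2}(\R^N)^N$ have compact support, and let $P\in W^{1,2}(\R^N)$ satisfy $|P|\le K$. Given $\lambda>0$, set $b=\tm*\eta_{1/\lambda}$. Then there are a measurable set $O$ and a Lipschitz function $P_\lambda$ such that $P_\lambda=P$ a.e.\ outside $O$ and
\begin{gather}
|P_\lambda|\le K,\qquad|\nabla P_\lambda|+|b\cdot\nabla P_\lambda|\le c\lambda\quad\text{a.e.},\label{lip1}\\
\lambda|O|\le c\int\Big[\big(|\nabla P|-\tfrac\lambda2\big)^++\big(|b\cdot\nabla P|-\tfrac\lambda2\big)^++(|\nabla\tm|-c_0\lambda)^+\Big].\label{lip2}
\end{gather}
Here $c_0>0$ depends only on $N$, and $c$ only on $N$ and $K$.
\end{lem}

\begin{proof}
Put $\rho=1/\lambda$, and let $\Phi_s$, $s\in\R$, be the flow of the smooth, compactly supported field $b$. With $|\nabla b|$ denoting the operator norm, define
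$$\kappa(x)=\sup_{B_{3\rho}(x)}|\nabla b|,\qquad O_1=\Big\{x:\int_{-2\rho}^{2\rho}\kappa(\Phi_sx)\,ds>1\Big\}.$$
Let $x\notin O_1$, $x'\in B_\rho(x)$ and $|s|\le2\rho$. Gronwall's inequality and a continuity argument give $|\Phi_sx'-\Phi_sx|\le e|x'-x|<3\rho$. Hence $|\nabla b(\Phi_sx')|\le\kappa(\Phi_sx)$, and therefore
\begin{equation}\label{flow}
|\nabla\Phi_s(x')|\le e,\qquad|(\nabla\Phi_s(x'))^{-1}|\le e,\qquad\det\nabla\Phi_s(x')\ge e^{-N}.
\end{equation}
The rest of the proof is divided into three claims.

\begin{clm}\label{c21}
We have $\lambda|O_1|\le c\int(|\nabla\tm|-c_0\lambda)^+$.
\end{clm}

By time reversal it is enough to estimate the set $O_1^+$ on which $\int_0^{2\rho}\kappa(\Phi_sx)\,ds>\frac12$. For $x\in O_1^+$, let $s(x)<2\rho$ be the first time at which the integral from $0$ reaches $\frac12$. Set $\kappa_1=\kappa1_{\{\kappa>\lambda/8\}}$. Then $\int_0^{s(x)}\kappa_1(\Phi_sx)\,ds\ge\frac14$, and $\det\nabla\Phi_s(x)\ge e^{-N}$ for $0\le s\le s(x)$. Integrating in $x$ and changing variables, we get
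$$\frac14|O_1^+|\le\int_0^{2\rho}\int_{\{x\in O_1^+:\,s(x)\ge s\}}\kappa_1(\Phi_sx)\,dx\,ds\le2\rho e^N\int\kappa_1\le4\rho e^N\int\big(\kappa-\tfrac\lambda{16}\big)^+.$$
Since $\kappa(x)\le c\fint_{B_{4\rho}(x)}|\nabla\tm|$, Jensen's inequality yields the claim.

Let $g$ be a Borel representative of $|b\cdot\nabla P|$, and set
$$O_2=\Big\{x\notin O_1:\ \sup_{0<|s|\le\rho/2}\frac1s\int_0^sg(\Phi_{s'}x)\,ds'>\lambda\Big\}.$$

\begin{clm}\label{c22}
We have $\lambda|O_2|\le c\int g_1$, where $g_1=(g-\frac\lambda2)^+$.
\end{clm}

We use Calder\'on's transference argument \cite{C}. Let $I(y)=\{s:|s|<\frac\rho2,\ \Phi_sy\in O_2\}$. By \eqref{flow},
$$\rho e^{-N}|O_2|\le\int_{-\rho/2}^{\rho/2}|\Phi_{-s}(O_2)|\,ds=\int|I(y)|\,dy.$$
On $I(y)$, the one-dimensional uncentered maximal function of $s\mapsto g_1(\Phi_sy)1_{\{|s|<\rho\}}$ exceeds $\frac\lambda2$. Hence
$$|I(y)|\le\frac c\lambda\int_{-\rho}^\rho g_1(\Phi_sy)\,ds.$$
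If $I(y)\ne\emptyset$, then $\int_{-\rho}^\rho\kappa(\Phi_sy)\,ds\le1$, because $O_2$ is disjoint from $O_1$. In that case $\det\nabla\Phi_s(y)\ge e^{-N}$ for $|s|\le\rho$. Integration over such $y$ gives $\int|I(y)|\,dy\le c\rho\lambda^{-1}\int g_1$, and the claim follows.

Let $O_3$ be the union of $\{\cM|\nabla P|>\lambda\}$ and a suitable null set. It is classical (see \cite{AF}) that
\begin{equation}\label{euc}
\lambda|O_3|\le c\int\big(|\nabla P|-\tfrac\lambda2\big)^+,\qquad|P(x)-P(y)|\le c\lambda|x-y|\quad\text{for }x,y\notin O_3.
\end{equation}
Now put
$$O'=O_1\cup O_2\cup O_3,\qquad O=O'\cup\{\cM1_{O'}>\delta\},\qquad\delta=\tfrac12\big(1+(11e)^N\big)^{-1}.$$
Then $|O|\le c|O'|$, so \eqref{lip2} holds.

Define $d(x,y)$ as the infimum of the times needed to travel from $x$ to $y$ along a Lipschitz curve $X$ with
$$X'=a+\vartheta\,b(X),\qquad|a|\le1,\quad|\vartheta|\le1,$$
where $a$ and $\vartheta$ are measurable, vector valued and real valued respectively. The function $d$ is symmetric and satisfies the triangle inequality. Also $d(x,y)\le|x-y|$ and $d(x,\Phi_sx)\le|s|$.

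\begin{clm}\label{c23}
If $x,y\notin O$, then $|P(x)-P(y)|\le c\lambda\,d(x,y)$.
\end{clm}

If $d(x,y)\ge\frac\rho4$, this follows from $|P|\le K$. Otherwise choose $r$ with $d(x,y)<r<\frac\rho4$, and a curve $X(\ell)$ as above that joins $x$ to $y$ in time less than $r$. Put $s(\ell)=\int_0^\ell\vartheta$ and $Z(\ell)=\Phi_{-s(\ell)}(X(\ell))$. Then $Z'=(\nabla\Phi_{s(\ell)}(Z))^{-1}a$. By \eqref{flow}, $|Z'|\le e$ as long as $Z$ stays in $B_\rho(x)$. Since $er<\rho$, it never leaves this ball. Thus
$$y=\Phi_sx'\quad\text{with }|s|\le r,\quad|x'-x|\le er.$$
Using \eqref{flow} again, we find that $\Phi_s(B_r(x))\subset B_{11r}(y)$.

Since $x,y\notin O$, the points $v\in B_r(x)$ for which $v\in O'$ or $\Phi_sv\in O'$ fill a set of measure at most $\delta(1+(11e)^N)|B_r|=\frac12|B_r|$. Moreover, approximation of $P$ by smooth functions shows that, for this fixed $s$,
$$|P(\Phi_sv)-P(v)|\le\Big|\int_0^sg(\Phi_{s'}v)\,ds'\Big|\quad\text{for a.e. }v.$$
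Choose $v\in B_r(x)$ satisfying this inequality, with $v\notin O'$ and $\Phi_sv\notin O'$. By \eqref{euc} and the definition of $O_2$,
$$|P(x)-P(y)|\le|P(x)-P(v)|+|P(v)-P(\Phi_sv)|+|P(\Phi_sv)-P(y)|\le c\lambda r.$$
Letting $r\downarrow d(x,y)$ proves the claim.

With the constant of Claim \ref{c23}, let $P_\lambda(x)$ be $\inf_{y\notin O}\{P(y)+c\lambda d(x,y)\}$, truncated at the levels $\pm K$. This function equals $P$ outside $O$ and is $c\lambda$-Lipschitz with respect to $d$. The two upper bounds for $d$ noted above give \eqref{lip1}.
\end{proof}

For the rest of this section, fix $\Omega'$ and $\tau_0$ as in Proposition \ref{p1}. Choose $\zeta,\zeta_1\in C_c^\infty(\Omega;[0,1])$ with $\zeta=1$ on $\Omega'$ and $\zeta_1=1$ near the support of $\zeta$. Set
$$P=\zeta p,\qquad\tm=\zeta_1m,$$
both extended by zero. By (D1), $\tm$ is continuous from $[0,T]$ to $L^2$, and $\tm(t)$ is bounded in $W^{1,2}$ uniformly for all $t\in[0,T]$.

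\begin{lem}\label{time}
For $\tau\in[\tau_0,T-\tau_0]$ and $t\in(0,T)$,
$$\|\tm(t)-\tm(\tau)\|_2\le c|t-\tau|^{\frac12},\qquad\|\nabla\tm(t)-\nabla\tm(\tau)\|_1\le c|t-\tau|^{\frac14}.$$
\end{lem}

\begin{proof}
The first bound holds for any two times, because $\partial_tm\in L^2(\ot)$. For the second, we may assume that $h=|t-\tau|^{1/2}$ is smaller than both $t$ and $\tau$. By \eqref{e2} and (D1),
$$\partial_t\tm-D^2\Delta\tm\in L^\infty(0,T;L^1(\R^N)).$$
Apply Duhamel's formula on $(t-h,t)$ and on $(\tau-h,\tau)$. Since $\|\nabla e^{sD^2\Delta}\|_{L^1\to L^1}\le cs^{-1/2}$, we obtain
$$\|\nabla\tm(t)-\nabla\tm(\tau)\|_1\le ch^{-\frac12}\|\tm(t-h)-\tm(\tau-h)\|_1+ch^{\frac12}\le ch^{\frac12}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
In this proof $Y$ is formed with $\tm$ in place of $m$, which makes no difference on the support of $\zeta$. Let $W=|YP|$. Then $W=w$ on $\Omega'$, and $W$ is bounded in $L^2(\R^N)$ uniformly in $t$. Define
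\begin{align*}
\cT(\lambda,t)&=\int_{\{W>\lambda\}}W^2\,dx,\\
\cD(\lambda,t)&=\lambda^2\|\tm-\tm*\eta_{1/\lambda}\|_2^2+\lambda\int(|\nabla\tm|-c_0\lambda)^+dx.
\end{align*}
Note that $\cD\le c\|\nabla\tm\|_2^2\le c$. For the moment we fix $\lambda\ge1$ and a time $t$ outside a null set, and we omit $t$ from the notation.

Take $b$, $O$ and $P_\lambda$ from Lemma \ref{lip}, and enlarge $O$ by the set $\{W>\lambda\}$. Put $f=|\tm-b|$. Since $|b\cdot\nabla P|\le(1+f)W$, for each $\ve\in(0,1]$ we have
\begin{align*}
\lambda\big(|b\cdot\nabla P|-\tfrac\lambda2\big)^+&\le2\lambda\big(W-\tfrac\lambda4\big)^++2\lambda fW1_{\{f>1\}}\\
&\le2\lambda\big(W-\tfrac\lambda4\big)^++\frac c\ve\lambda^2f^2+\ve W^21_{\{W>\lambda\}}.
\end{align*}
Hence \eqref{lip2} gives
\begin{equation}\label{sizeO}
\lambda^2|O|\le c\lambda\int\big(W-\tfrac\lambda4\big)^++c\ve\cT(\lambda)+\frac c\ve\cD(\lambda).
\end{equation}
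In particular, $|O|\le c\lambda^{-2}$.

Let $\varphi=P-P_\lambda$. Then $|\varphi|\le2K$, and $\varphi$ and $Y\varphi$ vanish a.e.\ outside $O$. The function $\zeta\varphi$ is admissible in \eqref{weak}, and we find
$$\int_OYP\cdot Y\varphi=\int_O(S\zeta-Yp\cdot Y\zeta)\varphi+\int_Op\,Y\zeta\cdot Y\varphi.$$
By Young's inequality,
$$\int_OW^2\le c\int_O|YP_\lambda|^2+c\int_{O\cap\Omega}\big(|S|+(1+|m|)w+1+|m|^2\big).$$
By (H1), (D1) and the Sobolev embedding, the last integrand is bounded in $L^s(\Omega)$ for some $s>1$, uniformly in $t$. Its integral is therefore at most $c\lambda^{-\nu}$ for some $\nu\in(0,1]$. Also $|YP_\lambda|\le c\lambda(1+f)$ by \eqref{lip1}. Since $\cT(\lambda)\le\int_OW^2$, we may use \eqref{sizeO} with $\ve$ small to conclude that
\begin{equation}\label{rev}
\cT(\lambda)\le c\lambda\int\big(W-\tfrac\lambda4\big)^++c\cD(\lambda)+c\lambda^{-\nu}.
\end{equation}

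For $L\ge4$ we have $\cT(L\lambda)\le\cT(\lambda)$ and
$$\lambda\int\big(W-\tfrac\lambda4\big)^+\le4\big[\cT(\lambda/L)-\cT(L\lambda)\big]+\frac1L\cT(L\lambda).$$
Fix $L=2^{i/4}$ with $i$ a large integer, and move the terms with $\cT(L\lambda)$ to the left of \eqref{rev}. We obtain a number $\vartheta\in(0,1)$, independent of $\lambda$ and $t$, such that
\begin{equation}\label{hole}
\cT(L\lambda,t)\le\vartheta\,\cT(\lambda/L,t)+c\cD(\lambda,t)+c\lambda^{-\nu}.
\end{equation}

Now fix $\tau\in[\tau_0,T-\tau_0]$, and set $\lambda_j=2^{j/4}$. If $|t-\tau|<4^{-j}=\lambda_j^{-8}$, then Lemma \ref{time} gives
$$\cD(\lambda_j,t)\le2\cD(\lambda_j,\tau)+c\lambda_j^{-1}.$$
Let $\cT_j$ be the essential supremum of $\cT(\lambda_j,t)$ over these $t$. The time intervals shrink as $j$ increases, so \eqref{hole} implies
\begin{equation}\label{rec}
\cT_{j+i}\le\vartheta\,\cT_{j-i}+c\cD(\lambda_j,\tau)+c\lambda_j^{-\nu}\qquad\text{for }j>i.
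\end{equation}
As $\eta$ is radial, $|1-\hat\eta(\xi)|\le c\min\{1,|\xi|^2\}$. Furthermore, for $s\ge0$,
$$\sum_j\lambda_j^2\min\{1,s/\lambda_j\}^4\le cs^2,\qquad\sum_j\lambda_j(s-c_0\lambda_j)^+\le cs^2.$$
Plancherel's theorem therefore yields $\sum_j\cD(\lambda_j,\tau)\le c\|\nabla\tm(\tau)\|_2^2\le c$. Sum \eqref{rec} over $i<j\le J$, use the bound $\cT_j\le c$ for the first $2i$ terms, and absorb the sum that carries the factor $\vartheta$. Letting $J\to\infty$ gives $\sum_j\cT_j\le c$. This implies \eqref{tail}.
\end{proof}

\section{Local estimates}
We first collect some estimates on a cylinder $Q_r=Q_r(z)\subset\ot$, where $z=(y,\tau)$ and $r\le1$. Their constants do not depend on $z$ or $r$. Set
$$\beta=\min\Big\{2-\frac Nq,\frac1\gamma\Big\}\in(0,2),\qquad\langle g\rangle_Q=\Big(\fint_Q|g|^{2+\frac4N}\Big)^{\frac N{N+2}}.$$

Let $a\in\R^N$ and $\bar p\in[-K,K]$. Take $\varphi=(p-\bar p)\xi^2$ in \eqref{weak}, with $\xi$ a cut-off function for $B_r=B_r(y)$. We have
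$$|m|^2|p-\bar p|^2\le2|a|^2|p-\bar p|^2+8K^2|m-a|^2,\qquad r^{2-N}\int_{B_r}|S|\le cr^\beta.$$
Thus, for a.e.\ $t$,
\begin{equation}\label{cp}
r^{2-N}\int_{B_{r/2}}w^2\le c(1+|a|)^2\fint_{B_r}|p-\bar p|^2+c\fint_{B_r}|m-a|^2+cr^\beta.
\end{equation}

For a.e.\ $t$, \eqref{e2} shows that $\Delta m\in L^1(\Omega)$. We may therefore test \eqref{e2} with $\xi\,m\min\{1,k/|m|\}$, where $\xi\in C_c^\infty(\ot)$. On the right this produces $E^2\xi u^2\min\{1,k/|m|\}$, so we can let $k\to\infty$. Subtracting the product of \eqref{e2} with $a$, we obtain the distributional identity
\begin{equation}\label{id}
\tfrac12(\partial_t-D^2\Delta)|m-a|^2+D^2|\nabla m|^2+|m|^{2(\gamma-1)}m\cdot(m-a)=E^2(u^2-u\,a\cdot\nabla p).
\end{equation}
By convexity, the last term on the left is at least $\frac1{2\gamma}(|m|^{2\gamma}-|a|^{2\gamma})$. The right side is at most $E^2(1+|a|)w^2$. Multiply \eqref{id} by a cut-off function for $Q_r$, integrate, and use the embedding of $L^\infty_tL^2_x\cap L^2_tW^{1,2}_x$ into $L^{2+4/N}$. The result is
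\begin{multline}\label{cm}
\sup_{|t-\tau|<r^2/4}\fint_{B_{r/2}}|m-a|^2+\langle m-a\rangle_{Q_{r/2}}+r^2\fint_{Q_{r/2}}|m|^{2\gamma}\\
\le c\fint_{Q_r}|m-a|^2+c(1+|a|)\cE_r(z)+cr^2|a|^{2\gamma}.
\end{multline}

Next, let $v$ be the convolution of the heat kernel of $\partial_t-D^2\Delta$ with the function
$$\big(E^2u\nabla p-|m|^{2(\gamma-1)}m\big)1_{Q_{r/2}},$$
and put $h=m-v$. Since $r^2|m|^{2\gamma-1}\le r^{1/\gamma}(1+r^2|m|^{2\gamma})$, we have
\begin{equation}\label{v}
\fint_{Q_{r/2}}|v|\le c\cE_r(z)+cr^\beta\Big(1+r^2\fint_{Q_{r/2}}|m|^{2\gamma}\Big).
\end{equation}
The function $h$ satisfies $\partial_th=D^2\Delta h$ in $Q_{r/2}$, and so
\begin{equation}\label{h}
\sup_{Q_{r/4}}\big(|h-a|+r|\nabla h|+r^2|\partial_th|\big)\le c\fint_{Q_{r/2}}|h-a|\le c\fint_{Q_{r/2}}\big(|m-a|+|v|\big).
\end{equation}
We will also use H\"older's inequality in the form
\begin{equation}\label{int}
\fint_Q|g|^2\le\Big(\fint_Q|g|\Big)^{\frac4{N+4}}\langle g\rangle_Q^{\frac{N+2}{N+4}}.
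\end{equation}

\begin{proof}[Proof of Proposition \ref{p3}]
In this proof constants may depend on $z=(y,\tau)$. Write $r_j=2^{-j}$ and $\cE_j=\cE_{r_j}(z)$. We may assume that $j_0\ge1$ and $Q_{r_{j_0}}\Subset\ot$. The hypothesis implies
\begin{equation}\label{sumE}
\sum_{j=j_0}^n\cE_j\le cn^\sigma\qquad\text{for all }n\ge j_0.
\end{equation}

\begin{clm}\label{c31}
For $j\ge j_0+3$ we have
$$\fint_{Q_{r_j}}|m|^2+\langle m\rangle_{Q_{r_j}}+r_j^2\fint_{Q_{r_j}}|m|^{2\gamma}\le cj^\sigma.$$
\end{clm}

Let $j\ge j_0+2$. Fix $\xi\in C_c^\infty(Q_{r_{j_0}};[0,1])$ with $\xi=1$ on $Q_{r_{j_0+1}}$. For $t<\tau+r_j^2$, let $\Gamma(x,t)$ be the heat kernel evaluated at $(x-y,\tau+2r_j^2-t)$. Then
$$\Gamma\le c\big(r_j+|x-y|+|t-\tau|^{\frac12}\big)^{-N},\qquad\Gamma\ge c^{-1}r_j^{-N}\quad\text{on }Q_{r_j},$$
and $(\partial_t+D^2\Delta)(\xi\Gamma)$ is bounded independently of $j$. By \eqref{id} with $a=0$, we have $(\partial_t-D^2\Delta)|m|^2\le2E^2w^2$. Multiply this by $\xi\Gamma$ and integrate up to a time $t_1$ with $|t_1-\tau|<r_j^2$. Splitting $Q_{r_{j_0}}$ into dyadic shells, we get
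$$\fint_{B_{r_j}}|m(x,t_1)|^2\,dx\le c+c\int_0^{t_1}\!\!\int_\Omega w^2\xi\Gamma\le c+c\sum_{i=j_0}^j\cE_i\le cj^\sigma.$$
This bounds the first term in the claim. The other two are then bounded by \eqref{cm} with $a=0$ and $r=r_{j-1}$.

\begin{clm}\label{c32}
Let $J_j=\fint_{Q_{r_j}}|m-m_{z,r_j}|$. Then $\sum_{j=j_0}^nJ_j\le cn^\sigma$.
\end{clm}

Apply \eqref{v} and \eqref{h} with $r=r_j$ and $a=m_{z,r_j}$, and use Claim \ref{c31}. For $i\ge2$ and $j\ge j_0+3$ this gives
$$J_{j+i}\le2\fint_{Q_{r_{j+i}}}\big(|h-h(z)|+|v|\big)\le c\,2^{-i}J_j+c\,2^{(N+2)i}\big(\cE_j+r_j^\beta j^\sigma\big),$$
with $c$ independent of $i$. Fix $i$ so that $c\,2^{-i}\le\frac12$. Summation in $j$ and \eqref{sumE} prove the claim.

By \eqref{sumE} and Claim \ref{c32}, for each large $n$ there is a $j\in[n,2n]$ with $J_j+\cE_j\le cn^{\sigma-1}$. For this $j$, \eqref{int} and Claim \ref{c31} give
$$H_{r_j}(z)+\cE_{r_j}(z)\le cn^{2\sigma-\frac4{N+4}},\qquad|m_{z,r_j}|\le M:=1+cn^{\frac\sigma2}.$$
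Our choice of $\sigma$ ensures that $2\sigma+\frac12k_0\sigma=\frac2{N+4}$. Hence $M^{k_0}(H_{r_j}(z)+\cE_{r_j}(z))\to0$ as $n\to\infty$. Since $r_j\le2^{-n}$, we also have $M^{k_1}r_j\to0$. Thus \eqref{small} holds for large $n$, and $z$ is regular by Proposition \ref{p2}.
\end{proof}

\section{Proof of Proposition \ref{p2}}
In this section constants do not depend on $z,r,M,\theta$ or $\ve$. With $p_{y,r}(t)=\fint_{B_r(y)}p(x,t)\,dx$, define
$$A_r(z)=\esup_{|t-\tau|<r^2}\fint_{B_r(y)}|p-p_{y,r}(t)|^2,\qquad\Psi_r(z)=H_r(z)+A_r(z)+\cE_r(z).$$
Note that $A_r(z)\le K^2$, and that for $0<\theta\le1$
\begin{equation}\label{mean}
|m_{z,\theta r}-m_{z,r}|^2\le\theta^{-N-2}H_r(z).
\end{equation}
Set $\alpha=\frac1{N+2}$ and $k=4N+8$. We begin with an estimate for a single change of scale. It does not require $A_r(z)$ to be small.

\begin{clm}\label{c41}
Let $Q_r(z)\subset\ot$, $r\le1$, $0<\theta\le\frac1{16}$ and $0<\ve\le\theta^{N+2}$. Assume that
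$$1+|m_{z,r}|\le M,\qquad H_r(z)+\cE_r(z)\le\ve,\qquad r^\beta M^{2\gamma}\le\ve^2.$$
Then there is a constant $c_*$ such that, with $\Lambda=A_r(z)+\ve$,
\begin{equation}\label{step}
\Psi_{\theta r}(z)\le c_*M^k\Big(\theta^2\Lambda+\theta^{-N-2}(\ve\Lambda)^{\frac{1+\alpha}2}\Big).
\end{equation}
\end{clm}

\begin{proof}
We pass to the variables $\frac{x-y}r$ and $\frac{t-\tau}{r^2}$, so that $Q_r(z)$ becomes $Q_1=Q_1(0)$. We write $H_\theta$ for $H_{\theta r}(z)$, and similarly for $A$ and $\cE$; these quantities are invariant under the rescaling. The rescaled source $\tilde S$ satisfies $\|\tilde S\|_{L^1(B_1)}\le cr^\beta\le c\ve$. Put $a=m_{z,r}$ and $\omega=(\ve\Lambda)^{1/2}$, so that $\ve\le\omega\le\Lambda^{1/2}$.

We first estimate $m$. The right side of \eqref{cm} is at most $cM\ve$. Since $r^\beta M\le\ve^2$, \eqref{v} gives $\|v\|_{L^1(Q_{1/2})}\le c\ve$. Then \eqref{h} gives
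$$|h-a|+|\nabla h|+|\partial_th|\le c\ve^{\frac12}\quad\text{on }Q_{1/4}.$$
As $v=(m-a)-(h-a)$, it follows that $\langle v\rangle_{Q_{1/4}}\le cM\ve$. By \eqref{int},
$$\int_{Q_{1/4}}|v|^2\le cM\ve^{1+\frac2{N+4}}\le cM\ve^{1+\alpha}.$$
Consequently,
\begin{equation}\label{H}
H_{2\theta}\le c\theta^2\ve+cM\theta^{-N-2}\ve^{1+\alpha}.
\end{equation}

We turn to $p$. Fix a time $|t|<\frac14$ outside a null set, and let $\bar p$ be the mean of $p$ over $B_1$. By \eqref{cm} and \eqref{cp},
$$\int_{B_{1/2}}|m-a|^2\le cM\ve,\qquad\int_{B_{1/4}}w^2\le cM^2\Lambda.$$
Equation \eqref{e1} can be written as
$$-\dv[(I+a\otimes a)\nabla p]=\tilde S+\dv V,\qquad V=u(m-a)+((m-a)\cdot\nabla p)\,a.$$
Since $|V|\le M|m-a|w$, we have $\|V\|_{L^1(B_{1/4})}\le cM^3\omega$.

The matrix $(I+a\otimes a)^{1/2}$ has its eigenvalues in $[1,M]$, and it defines a change of variables that turns the operator on the left into $-\Delta$. This has two consequences. First, the fundamental solution $\Gamma_a$ of the operator satisfies
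$$|\Gamma_a(x)|+|\nabla\Gamma_a(x)|\le cM^{N-1}|x|^{1-N}\quad\text{for }|x|\le1.$$
Second, each solution $\psi$ of the homogeneous equation in $B_{1/4}$ satisfies
\begin{equation}\label{harm}
\sup_{B_{1/8}}|\nabla\psi|\le cM^{N+1}\|\psi-\bar p\|_{L^1(B_{1/4})}.
\end{equation}
Indeed, in the new variables one may apply the interior estimate for harmonic functions on balls of radius $\frac1{8M}$.

Decompose $p=\phi+\psi$ in $B_{1/4}$, where
$$\phi=\Gamma_a*\big(\tilde S1_{B_{1/4}}+\dv(V1_{B_{1/4}})\big).$$
Since $1+\alpha<\frac N{N-1}$, Young's convolution inequality gives
$$\|\phi\|_{L^{1+\alpha}(B_{1/4})}\le cM^{N+2}\omega.$$
The function $\psi$ solves the homogeneous equation, and $\|\psi-\bar p\|_{L^1(B_{1/4})}\le cM^{N+2}\Lambda^{1/2}$. By \eqref{harm}, $|\nabla\psi|\le cM^{2N+3}\Lambda^{1/2}$ in $B_{1/8}$.

Let $p_*$ be the point of $[-K,K]$ nearest to $\psi(0)$. Because $|p|\le K$,
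$$|p-p_*|\le\min\{2K,|p-\psi(0)|\}\le|\psi-\psi(0)|+\min\{2K,|\phi|\}.$$
The square of the last term is at most $c|\phi|^{1+\alpha}$. Averaging over $B_{2\theta}$ and taking the supremum in $t$, we arrive at
\begin{equation}\label{A}
A_{2\theta}\le cM^{4N+6}\theta^2\Lambda+cM^{N+3}\theta^{-N}\omega^{1+\alpha}.
\end{equation}

Finally, \eqref{mean} shows that $|m_{z,2\theta r}-a|\le1$. Apply \eqref{cp} at radius $2\theta r$, with the vector $m_{z,2\theta r}$, and integrate in time. This gives
$$\cE_\theta\le cM^2A_{2\theta}+cH_{2\theta}+cr^\beta.$$
We also have $H_\theta\le cH_{2\theta}$, $A_\theta\le cA_{2\theta}$ and $r^\beta\le\ve^2\le\omega^{1+\alpha}$. Now \eqref{step} follows from \eqref{H} and \eqref{A}.
\end{proof}

Choose $c_1\in(0,\frac1{16}]$ with $c_1^\beta\le\frac14$ and $8c_*c_1^2\le1$. For $M\ge1$ put
\begin{equation}\label{par}
\theta_1=c_1M^{-\frac k2},\qquad\ve_1=\theta_1^{(N+2)(N+4)}.
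\end{equation}
With this choice, $\theta_1^{-N-2}\ve_1^\alpha=\theta_1^2$.

\begin{clm}\label{c42}
If $Q_r(z)\subset\ot$, $2+|m_{z,r}|\le M$, $\Psi_r(z)\le\ve_1$ and $r^\beta M^{2\gamma}\le\ve_1^2$, then
$$\Psi_{\theta_1^ir}(z)\le2^{-i}\ve_1\quad\text{for all }i\ge0.$$
\end{clm}

\begin{proof}
Suppose that the conclusion holds for the indices $0,\dots,i$. By \eqref{mean},
$$|m_{z,\theta_1^ir}-m_{z,r}|\le\sum_{l\ge0}\big(\theta_1^{-N-2}2^{-l}\ve_1\big)^{\frac12}\le4\theta_1\le1.$$
Put $\ve=2^{-i}\ve_1$. Since $\theta_1^\beta\le\frac14$, we have $(\theta_1^ir)^\beta M^{2\gamma}\le\ve^2$. Hence Claim \ref{c41} applies at radius $\theta_1^ir$, and $\Lambda\le2\ve$ there. It gives
$$\Psi_{\theta_1^{i+1}r}(z)\le2c_*M^k\big(\theta_1^2+\theta_1^{-N-2}\ve^\alpha\big)\ve\le4c_*M^k\theta_1^2\ve\le\frac\ve2.\qedhere$$
\end{proof}

We can now finish the proof of the proposition. Given $M\ge1$, let $M'=M+4$, and define $\theta_1,\ve_1$ by \eqref{par} with $M'$ in place of $M$. Choose $c_2\in(0,\frac1{16}]$ with $2c_*(K^2+1)c_2^2\le1$, and set
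$$\theta_2=c_2\big(\ve_1(M')^{-k}\big)^{\frac12},\qquad\ve_2=\theta_2^{2(N+4)}\le\ve_1.$$
Then $\ve_2$ is a constant multiple of $(M')^{-k_0}$, where
$$k_0=k(N+4)\Big(1+\tfrac12(N+2)(N+4)\Big)$$
depends only on $N$. Take $k_1=2(\gamma+k_0)/\beta$.

Assume \eqref{small}, and let $z'\in Q_{r/2}(z)$. Then $Q_{r/2}(z')\subset Q_r(z)$. If $\ve_0$ is small enough, independently of $M$, we obtain
$$|m_{z',r/2}|\le M+1,\qquad H_{r/2}(z')+\cE_{r/2}(z')\le\ve_2,\qquad r^\beta(M')^{2\gamma}\le\ve_2^2.$$
Apply Claim \ref{c41} on $Q_{r/2}(z')$ with $M'$, $\theta_2$ and $\ve_2$. Using only $\Lambda\le K^2+1$, we find
$$\Psi_{\theta_2r/2}(z')\le c_*(K^2+1)(M')^k\big(\theta_2^2+\theta_2^{-N-2}\ve_2^{\frac12}\big)=2c_*(K^2+1)(M')^k\theta_2^2\le\ve_1.$$
By \eqref{mean}, $|m_{z',\theta_2r/2}|\le M+2=M'-2$. Thus Claim \ref{c42} applies at $z'$, with radius $\theta_2r/2$.

It follows that there are numbers $\alpha_1\in(0,1)$ and $C$, independent of $z'$, such that
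$$\fint_{Q_\rho(z')}|m-m_{z',\rho}|^2\le C\rho^{2\alpha_1}\qquad\text{for all }z'\in Q_{r/2}(z)\text{ and }0<\rho\le\theta_2r/2.$$
By the parabolic form of Campanato's theorem \cite{DP}, this bound implies that $m$ is H\"older continuous near $z$. Proposition \ref{p2} is proved.\qed

\end{document}
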